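\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\hor}{\sigma^{\mathrm{hor}}}
\newcommand{\lat}{\sigma^{\mathrm{lat}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Exact limits in combinatorial optimization\\ over two random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Beardwood--Halton--Hammersley formula for the minimal matching, the alternating traveling salesperson tour, the connected regular graph and the bounded degree spanning tree over two independent samples of a law on $\R^d$, when an edge costs the $p$-th power of its length. For $0<p<d/2$ the law is arbitrary, subject to a sharp tail condition. This settles a conjecture of Barthe and Bordenave. For $d\ge3$, every exponent is allowed if the density is bounded above and below on a connected Lipschitz domain. We also show that the formula fails for general subadditive bipartite functionals.
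\end{abstract}

\section{Introduction}

The model result on Euclidean optimization over random points is due to Beardwood, Halton and Hammersley \cite{BHH}. Draw $n$ independent points from a compactly supported law on $\R^d$, $d\ge2$, whose absolutely continuous part has density $f$. The length of the shortest tour through them, divided by $n^{1-1/d}$, then converges almost surely to a constant multiple of $\int f^{1-1/d}$. The theory that grew out of this result \cite{S,Y} compares a subadditive functional with a superadditive \emph{boundary functional}, in which points may be connected to the boundary of a cube. The limit for non-uniform laws is identified by showing that the two functionals are close. When edges have to join two different samples, this step has remained open in nearly all cases. We carry it out here.

Let $\cX,\cY$ be multisets in $\R^d$ with the same cardinality. We call their points red and blue. All our graphs are simple, and each edge joins a red point to a blue one. Given $p>0$, the cost of a graph $G$ is $c(G)=\sum_{e\in G}|e|^p$, where $|e|$ is the Euclidean length. We write $L(\cX,\cY)$ for the least cost of an \emph{admissible} graph on $(\cX,\cY)$, for one of the following notions of admissibility:
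\begin{itemize}
\item[$(\mathrm R_b)$] with $b\ge1$: all degrees equal $b$, and the graph is connected if $b\geq2$;
\item[$(\mathrm T_b)$] with $b\ge3$: all degrees are at most $b$, and the graph is connected.
\end{itemize}
Thus $(\mathrm R_1)$ is the minimal matching, $(\mathrm R_2)$ is the bipartite traveling salesperson problem, and $(\mathrm T_b)$ is the spanning tree with bounded degree. These are the examples studied by Barthe and Bordenave \cite{BB}; for $(\mathrm T_2)$ see Section~\ref{sec:final}. Throughout, $(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ are independent variables with a common law $\mu$, the absolutely continuous part of $\mu$ has density $f$, and
$$L_n=L\big(\{X_1,\dots,X_n\},\{Y_1,\dots,Y_n\}\big).$$
Integrals of powers of $f$ are taken over $\{f>0\}$. Extending the work of Boutet de Monvel and Martin \cite{BM}, Barthe and Bordenave obtained the following bounds.

\begin{theorem}[\cite{BB}]\label{th:BB}
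Let $0<2p<d$. There are constants $\beta'_L\le\beta_L$, given by the uniform law on a cube with and without connections to the boundary, with the following property. If $\mu$ has a moment of order larger than $4dp/(d-2p)$, then almost surely
$$\limsup_n n^{\frac pd-1}L_n\le\beta_L\int f^{1-\frac pd}.$$
If moreover $\mu$ is absolutely continuous, then $\liminf_n n^{\frac pd-1}L_n\ge\beta'_L\int f^{1-\frac pd}$ almost surely. For the uniform law on $[0,1]^d$, $n^{\frac pd-1}L_n$ converges almost surely to $\beta_L$.
\end{theorem}

For the matching they conjectured that $\beta_L=\beta'_L$. The resulting limit had been stated for $p=1$ by Dobri\'c and Yukich \cite{DY}, with a gap in the proof which is pointed out in \cite{BB}. The same question arises when one sample is transported to its law \cite{DSS}. In that setting it was solved for $p=2$, in the plane by Ambrosio, Goldman and Trevisan \cite{AGT} and for $d\ge3$ by Huesmann, Goldman and Trevisan \cite{HGT}. For two samples, Xu \cite[Appendix A.2]{Xu} recently proved the conjecture for $p=2$ and $d\ge5$, and the matching on the line is treated in \cite{GTc}. For $p\ge1$, Huesmann and Wachtel \cite{HW} identified the boundary constant of optimal transport with the least cost of a stationary coupling. Its equality with the upper constant is left open there. We know of no earlier case of the equality for a problem other than matching or transport.

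Beyond $p=d/2$, Goldman and Trevisan proved convergence in mean for the matching of uniform samples in a cube, for $d\ge3$ and all $p\ge1$ \cite{GT21}. For the other problems they obtained convergence for uniform laws, and the upper limit for H\"older densities, when $1\le p<d$ \cite{GT24}. They list non-uniform densities and the range $p\ge d$ as open problems. For uniform samples, concentration of the matching and of the tour is known when $p<d^2/2$ \cite{DMT}.

Our main result gives the limit in all these situations.

\begin{theorem}\label{th:main}
Let $L$ be the functional of $(\mathrm R_b)$ or $(\mathrm T_b)$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $0<2p<d$ and
\begin{equation}\label{eq:tail}
\int_0^\infty t^{p-1}\,\mu\big(\{|x|>t\}\big)^{1-\frac pd}\,dt<\infty;
\end{equation}
\item[(ii)] $d\ge3$, $p\ge1$, and $\mu$ has a density on a bounded connected Lipschitz domain $\Omega$ which is bounded away from $0$ and $\infty$.
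\end{itemize}
Then, almost surely and in $L^1$,
$$\lim_{n\to\infty} n^{\frac pd-1}L_n=\beta\int f^{1-\frac pd},$$
where $\beta\in(0,\infty)$ depends only on $p$, $d$ and the problem. If $2p<d$, then $\beta=\beta_L=\beta_L'$.
\end{theorem}

In (i) the law may have a singular part, and in (ii) the density is only measurable. Condition \eqref{eq:tail} holds as soon as $\mu$ has a moment of order larger than $dp/(d-p)$. Conditions of this type appear in \cite{Rhee} for the one-sample tour and in \cite{DM} for Wasserstein distances. We shall see that \eqref{eq:tail} is sharp.

The upper limit of Theorem~\ref{th:BB} is proved in \cite{BB} for every functional with three abstract properties $(\mathcal H_p)$, $(\mathcal R_p)$, $(\mathcal S_p)$, which are recalled below. At that level of generality the moment assumption can be relaxed, but the inequality cannot be turned into an equality.

\begin{theorem}\label{th:abstract}
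Let $0<2p<d$ and let $L$ satisfy $(\mathcal H_p)$, $(\mathcal R_p)$ and $(\mathcal S_p)$. Under \eqref{eq:tail}, we have $\E\sup_n n^{\frac pd-1}L_n<\infty$ and, almost surely,
$$\limsup_n n^{\frac pd-1}L_n\le\beta_L\int f^{1-\frac pd}.$$
For some such $L$ and some bounded density with bounded support, the inequality is strict.
\end{theorem}

Let us outline the proof of Theorem~\ref{th:main}. As in \cite{HS,HW}, finite optimizers have a stationary limit on Poisson processes. The difficulty is to go back from this infinite graph to a finite admissible one. We cut it along the boundary of a box and close the loose edges with artificial points, which are later traded for true points. For $p\ge1$ the trade is cheap when the net flow of edges from red to blue through the boundary is weakly small. This flow need not vanish, since the stationary graph may have a drift, and one cannot remove the drift by averaging tours. Instead we cut along hyperplanes parallel to the drift, and stack thin independent slabs whose colours are exchanged at random.

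The plan is as follows. Section~\ref{sec:general} collects operations on graphs and a transport estimate. Section~\ref{sec:lower} proves the lower limit and constructs the stationary graph. Section~\ref{sec:cube}, the main step, turns this graph into a solution on a cube. Upper limits are derived in Section~\ref{sec:upper}. Section~\ref{sec:final} contains the counterexample of Theorem~\ref{th:abstract} and discusses the hypotheses.

\section{A general setting}\label{sec:general}

We identify multisets with counting measures, and densities with the measures they define. The letter $K$ denotes constants which may change from line to line. They may depend on $d,p,b$ and on the fixed data of a statement. They do not depend on $n$, nor on the parameters $\ell,M,\Lambda,\eta$ introduced below, unless a subscript says so.

\emph{Dyadic cubes} are the half-open cubes of the grids $t\mathbb Z^d$, $t\in\{1,2,4,\dots\}$, and sums over $t$ run over powers of two. A \emph{site} is the centre $z$ of a dyadic cube $Q_z$ of side one. A set of sites is \emph{connected} if it is connected by steps of length one.

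\subsection{Known results for $p<d/2$}\label{sec:known}

Let $L\ge0$ be defined on all pairs of finite multisets, and let $\delta$ denote the diameter of the set of points involved. The three properties of \cite{BB} are:
\begin{itemize}
\item[$(\mathcal H_p)$] $L$ is translation invariant and homogeneous of degree $p$;
\item[$(\mathcal R_p)$] adding or removing a point changes $L$ by at most $K\delta^p$;
\item[$(\mathcal S_p)$] $L(\bigcup_i\cX_i,\bigcup_i\cY_i)\le\sum_iL(\cX_i,\cY_i)+K\delta^p\sum_i\big(1+|\card\,\cX_i-\card\,\cY_i|\big)$.
\end{itemize}
The functionals of $(\mathrm R_b)$ and $(\mathrm T_b)$ have extensions to unequal cardinalities with these properties \cite[Section 5.3]{BB}. For any $L$ with these properties and $0<2p<d$, we shall use the first and last assertions of Theorem~\ref{th:BB}, and two more facts from \cite[Sections 3 and 4.1]{BB}. Write $L(\nu)$ for the value of $L$ on two independent Poisson processes of intensity $\nu$. Then
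\begin{equation}\label{eq:known}
\lim_{s\to\infty}s^{-d}\,\E L(\1_{[0,s)^d})=\beta_L,\qquad
\E L(\nu)\le K\,\mathrm{diam}(\mathrm{supp}\,\nu)^p\,\nu(\R^d)^{1-\frac pd}.
\end{equation}

\subsection{Poissonization and rounding}

We say that events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if they fail with probability $O(n^{-k})$ for every $k$. Two independent Poisson processes of intensity $n\mu$ both have exactly $n$ points with probability of order $1/n$. Conditionally on this event they are our two samples. So if, w.o.p., a bound holds for the Poisson processes whenever both have $n$ points, then it holds w.o.p.\ for the samples. By the Borel--Cantelli lemma it then holds almost surely for large $n$.

The Marcinkiewicz--Zygmund inequality gives the following law of large numbers.
\begin{itemize}
\item[(LLN)] Fix $\varepsilon,a>0$ and let $k\ge n^a$. A sum of at most $k$ independent variables, whose moments of each order are uniformly bounded, is w.o.p.\ within $\varepsilon k$ of its mean.
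\end{itemize}

We shall also need \emph{dyadic rounding}. Subdivide a dyadic cube into dyadic cubes of equal side, and give these real weights whose sum is an integer. List them so that every larger dyadic cube is an interval of the list. Replace the weights by the increments of the integer parts of their partial sums. The new weights are integers with the same total, zero weights stay zero, and the weight of every dyadic cube changes by less than one.

\subsection{Operations on graphs}

A graph is \emph{valid} if it satisfies the degree constraint of the problem. For $b\ge2$, a finite graph is \emph{anchored on} a set $Z\subset\R^d$ if one can mark one edge in each component in such a way that:
\begin{itemize}
\item every marked edge lies on a cycle and has length zero;
\item $Z$ is the set of positions of the marked edges.
\end{itemize}
For $b=1$, all requirements about anchoring are void and valid graphs are admissible.

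The vertices of a finite tree can be ordered cyclically so that the paths between consecutive vertices have at most three edges, and together use each edge twice \cite{Sek,AB}. Indeed, walk around the tree, and record the vertices of even depth at their first visit and those of odd depth at their last visit. We call this a \emph{tour order} of the tree.

\begin{lemma}\label{le:merge}
Let $F$ be valid and anchored on $Z$, and let $\tau$ be a tree on $Z$. There is an admissible graph on the vertices of $F$ with cost at most $c(F)+2\cdot3^p\sum_{e\in\tau}|e|^p$.
\end{lemma}

\begin{proof}
Suppose there are at least two components. List the marked edges $x_iy_i$, with $x_i$ red, following a tour order of $\tau$. Replace them cyclically by the edges $y_ix_{i+1}$. The degrees are unchanged, and the new edges join distinct components. Each component stays connected when its marked edge is removed, so the new graph is connected. The bound on the cost follows from the properties of the tour order.
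\end{proof}

A \emph{block} is an admissible graph whose vertices all lie at the same point, and which contains a cycle if $b\ge2$. Blocks with $k$ red and $k'$ blue vertices exist in the following cases.
\begin{itemize}
\item For $(\mathrm R_b)$, when $k=k'\ge\max(b,2)$: join the red vertex $i$ to the blue vertices $i,\dots,i+b-1$ modulo $k$.
\item For $(\mathrm T_b)$, when $2\le\min(k,k')$ and $\max(k,k')\le2\min(k,k')$: take a cycle, and attach the remaining vertices as leaves to distinct vertices.
\end{itemize}

Call an infinite graph $G$ \emph{proper} if it is valid and, when $b\ge2$, all its components are infinite. Let $S$ be a finite set of vertices of $G$, and $G[S]$ the induced graph. Let $\partial S$ be the set of edges $e$ with exactly one endpoint $x_e$ in $S$. Let $Z$ be a finite connected set of sites, listed in a tour order of a spanning tree with unit edges. Suppose that each $e\in\partial S$ is assigned to a site $z_e\in Z$. Denote by $\alpha_z$ and $\alpha'_z$ the numbers of edges assigned to $z$ for which $x_e$ is red, respectively blue.

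\begin{lemma}\label{le:complete}
If $G$ is proper, one can add edges, and vertices located in $Z$, to $G[S]$ so as to obtain a valid graph $F$, anchored on a subset of $Z$, with
\begin{equation}\label{eq:completecost}
c(F)\le c(G[S])+\sum_{e\in\partial S}|x_e-z_e|^p+K(\card\,\partial S+\card\, Z).
\end{equation}
For every interval $I$ of the list, the number of new red vertices in $I$ differs by at most one from
\begin{equation}\label{eq:completecount}
\sum_{z\in I}\Big(b(\alpha_z+\alpha'_z+1)+\frac{\alpha'_z+1}{b}\Big).
\end{equation}
The numbers of new blue vertices are given by the same rule, with $\alpha$ and $\alpha'$ exchanged.
\end{lemma}

\begin{proof}
A \emph{link} is the complete bipartite graph $K_{b,b}$ minus one edge. The two ends of the missing edge are called open. Put $\alpha_z+\alpha'_z+1$ links at each site $z$. Give each $e\in\partial S$ its own link at $z_e$, and join $x_e$ to the open vertex of the opposite colour in that link. The vertices of $S$ now have the same degree as in $G$. At $z$ there remain $\alpha_z+1$ red and $\alpha'_z+1$ blue open vertices.

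Follow the list of sites and split the red open vertices into consecutive groups of $b$. Join each group to a new blue vertex, placed at the site of its last member. Do the same with the colours exchanged. Every site has open vertices of both colours, so these edges have length at most $3b$. Fewer than $b$ open vertices of each colour are left, and they lie in the last $b$ sites.

For $(\mathrm T_b)$ we leave them as they are. For $(\mathrm R_b)$, counting degrees in $S$ shows that $\sum_z(\alpha_z-\alpha'_z)$ is a multiple of $b$. So the two leftover sets have the same size, and we join them in pairs. No multiple edge appears, because open vertices are never adjacent. This gives \eqref{eq:completecost} and \eqref{eq:completecount}.

Finally let $b\ge2$. Every component of $G[S]$ meets an edge of $\partial S$, so every component of $F$ contains a link. If $b\ge3$, a link contains a cycle. If $b=2$, then $F$ is $2$-regular and all its edges lie on cycles. Hence $F$ is anchored.
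\end{proof}

\subsection{Moving the points}\label{sec:move}

In this subsection $p\ge1$. For two measures of equal mass, $W(\nu,\nu')$ is the Wasserstein distance of order $p$, without normalization. For two multisets, $W^p$ is the optimal matching cost, by Birkhoff's theorem. Moving the vertices of a graph along optimal matchings and using Minkowski's inequality, we get, for four multisets of the same cardinality,
\begin{equation}\label{eq:lip}
L(\cX,\cY)^{1/p}\le L(\cX',\cY')^{1/p}+b^{1/p}\big(W(\cX,\cX')+W(\cY,\cY')\big).
\end{equation}

Let $\Omega\subset[0,1)^d$ be a connected Lipschitz domain. Let $\rho$ be large, and let $T$ be the least power of two with $T\ge\rho$. Fix a power of two $\ell\le T$, and call \emph{cells} the dyadic cubes of side $\ell$. For a signed measure $\sigma$ on $[0,T)^d$, let $|\sigma|$ be its total variation. Let $\sigma_t$ be the function equal to $t^{-d}\sigma(Q)$ on each dyadic cube $Q$ of side $t$. For a cell $C$, define
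$$N_C(\sigma)=\sum_{1\le t\le\ell}t\,\|\sigma_t\|_{L^p(C)},\qquad
N(\sigma)=\Big(\sum_CN_C(\sigma)^p\Big)^{1/p}+\sum_{\ell<t\le T}t\,\|\sigma_t\|_{L^p}.$$

The next lemma says that a sparse modification of a well spread measure is cheap if it is small for the seminorm $N$. Bounds of $W$ by negative Sobolev norms in the presence of a background density are used in \cite{Pey,GT21,GT24}. In \cite{GT24} the background is a fraction of the sample, set aside by thinning. Here it is a fraction of the mass of every point, which is why no restriction $p<d$ appears.

\begin{lemma}\label{le:move}
Let $\nu,\nu',\lambda$ be measures of mass $n$ on $\rho\Omega$, where $\lambda$ has a density at least $1$. For all $\eta\in(0,1]$,
$$W(\nu,\nu')\le K\eta^{\frac1p}\big(n^{\frac1p}+N(\nu-\lambda)\big)+K|\nu-\nu'|^{\frac1p}+K\eta^{\frac1p-1}N(\nu-\nu'),$$
where $K$ depends only on $d,p,\Omega$.
\end{lemma}

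\begin{proof}
Let $Q$ be a unit dyadic cube which meets $\rho\Omega$. By the cone condition there is a unit dyadic cube $Q^*\subset\rho\Omega$ within distance $K$ of $Q$. For a measure $\sigma$ on $\rho\Omega$, put $\tilde\sigma=\sum_Q\sigma(Q)\1_{Q^*}$. Now let $\sigma=\nu-\nu'$, and let $q$ be the conjugate exponent of $p$. We claim that for Lipschitz $\varphi$,
\begin{equation}\label{eq:dual}
\int\varphi\,\tilde\sigma\le KN(\sigma)\|\nabla\varphi\|_{L^q(\rho\Omega)}.
\end{equation}
By the extension theorem \cite[Chapter VI]{Stein}, Poincar\'e's inequality on $\Omega$ and scaling, we may extend $\varphi$ to $\R^d$ while multiplying $\|\nabla\varphi\|_{L^q}$ by at most $K$. Write $\varphi_Q$ for its mean on $Q$. Since $\sigma_T=0$,
$$\int\varphi\,\tilde\sigma=\sum_Q\sigma(Q)(\varphi_{Q^*}-\varphi_Q)+\sum_{t<T}\int\varphi\,(\sigma_t-\sigma_{2t}).$$
By Poincar\'e's inequality in balls of bounded radius, the first sum is at most $K\|\sigma_1\|_{L^p}\|\nabla\varphi\|_{L^q}$. On a dyadic cube $Q$ of side $2t$,
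$$\int_Q\varphi\,(\sigma_t-\sigma_{2t})=\int_Q(\varphi-\varphi_Q)\,\sigma_t\le Kt\,\|\sigma_t\|_{L^p(Q)}\|\nabla\varphi\|_{L^q(Q)}.$$
We sum these bounds with H\"older's inequality, treating the scales $t<\ell$ cell by cell first. This gives \eqref{eq:dual}.

Consider $g_\pm=\eta\lambda+(1-\eta)\widetilde{\sigma^\pm}$, where $\sigma^\pm$ are the positive and negative parts of $\sigma$. We have
\begin{equation}\label{eq:bb}
W(g_+,g_-)\le K\eta^{\frac1p-1}N(\sigma).
\end{equation}
For $p=1$ this is \eqref{eq:dual} and the Kantorovich--Rubinstein duality. For $p>1$, \eqref{eq:dual} and the Hahn--Banach theorem give a vector field $j$ on $\rho\Omega$ with $\|j\|_{L^p}\le KN(\sigma)$ and $\int\nabla\varphi\cdot j=\int\varphi\,(g_--g_+)$ for all $\varphi$. The densities $g_s=(1-s)g_++sg_-$ are at least $\eta$ on $\rho\Omega$, and solve the continuity equation with flux $j$. The Benamou--Brenier inequality $W(g_+,g_-)^p\le\int_0^1\!\int|j|^pg_s^{1-p}\,dx\,ds$ \cite[Theorem 8.3.1]{AGS} yields \eqref{eq:bb}.

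Next, $W(\nu,\eta\lambda+(1-\eta)\nu)\le\eta^{1/p}W(\nu,\lambda)$, and likewise for $\nu'$. To transport $\eta\lambda+(1-\eta)\nu$ to $\eta\lambda+(1-\eta)\nu'$, leave $(1-\eta)(\nu\wedge\nu')$ in place. Then use $W(\sigma^\pm,\widetilde{\sigma^\pm})\le K|\sigma|^{1/p}$ and \eqref{eq:bb}. Altogether,
\begin{equation}\label{eq:mix}
W(\nu,\nu')\le\eta^{\frac1p}\big(W(\nu,\lambda)+W(\nu',\lambda)\big)+K|\nu-\nu'|^{\frac1p}+K\eta^{\frac1p-1}N(\nu-\nu').
\end{equation}
Taking $\nu'=\lambda$ and $\eta=2^{-p}$ in \eqref{eq:mix} shows that $W(\nu,\lambda)\le K(n^{1/p}+N(\nu-\lambda))$. The same holds for $\nu'$. Insert both bounds in \eqref{eq:mix}, and use $N(\nu'-\lambda)\le N(\nu-\lambda)+N(\nu-\nu')$.
\end{proof}

The restriction on the dimension enters through the usual dyadic estimates.

\begin{lemma}\label{le:poisson}
Let $d\ge3$, and let $\cX$ be a Poisson process whose intensity $\lambda$ has a density on $[0,T)^d$ bounded by a constant. For every cell $C$ and every $k\ge1$, $\|N_C(\cX-\lambda)^p\|_{L^k(\dP)}\le K_k\ell^d$. If $\ell$ is fixed and $T^d$ is of order $n$, then w.o.p.
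$$\sum_{\ell<t\le T}t\,\|(\cX-\lambda)_t\|_{L^p}\le K\ell^{1-\frac d2}n^{\frac1p}\qquad\text{and}\qquad N(\cX-\lambda)\le Kn^{\frac1p}.$$
\end{lemma}

\begin{proof}
For cubes $Q$ of side $t$, the variables $\zeta_Q=t^{-d/2}|\cX(Q)-\lambda(Q)|$ are independent, and their moments of each order are bounded. Moreover
$$t\,\|(\cX-\lambda)_t\|_{L^p}=t^{1-\frac d2}\Big(t^d\sum_Q\zeta_Q^p\Big)^{1/p},$$
and the same identity holds within a cell. The first claim follows from Minkowski's inequality, since $\sum_t t^{1-d/2}<\infty$. For $t\le\sqrt T$, (LLN) gives $t^d\sum_Q\zeta_Q^p\le KT^d$ w.o.p. For $t>\sqrt T$, w.o.p.\ all $\zeta_Q$ are at most $T^{1/8}$, so these scales contribute $O(T^{d/p-1/8})$. This proves the second claim. The third follows by applying (LLN) to the cells.
\end{proof}

\section{Lower bounds, lower limits}\label{sec:lower}

In this section $d\ge1$ and $p>0$ are arbitrary.

\subsection{Boundary functional}

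We use a variant of the boundary functional of \cite{BB}. Consider finitely many red and blue points in a cube $Q$. A \emph{partial solution} is a graph $H$ on these points, with a number $k_x\ge0$ of \emph{exits} at each vertex $x$, subject to two conditions:
\begin{itemize}
\item the numbers $\deg_H(x)+k_x$ satisfy the degree constraint;
\item if $b\ge2$, either $H$ is connected or each of its components has an exit.
\end{itemize}
Let $B_Q$ be the minimum of $c(H)+\frac12\sum_xk_x\,\mathrm{dist}(x,Q^c)^p$ over partial solutions. An admissible graph induces a partial solution in every cube, and each edge gives rise to at most two exits. Hence, for any family of disjoint cubes,
\begin{equation}\label{eq:super}
L(\cX,\cY)\ge\sum_QB_Q(\cX\cap Q,\cY\cap Q).
\end{equation}
For two independent Poisson processes of unit intensity, set
$$\psi(s)=s^{-d}\,\E B_{[0,s)^d},\qquad\beta=\liminf_{s\to\infty}\psi(s).$$
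This will be the constant of Theorem~\ref{th:main}. It is positive. Indeed, in a cube with at least two points, each red point at distance more than one from the blue points and from the boundary contributes at least $1/2$.

\subsection{General measures}

The following argument is of a standard type; compare \cite{BB,CGPT}.

\begin{proposition}\label{pr:lower}
For every probability measure $\mu$, almost surely $\liminf_nn^{\frac pd-1}L_n\ge\beta\int f^{1-\frac pd}$.
\end{proposition}

\begin{proof}
Fix $s,R>0$ and take Poisson processes of intensity $n\mu$. Consider the cubes $Q\subset[-R,R]^d$ of the grid of mesh $sn^{-1/d}$. The variables $\zeta_Q=\min(R,n^{p/d}B_Q)$ are independent and bounded. By \eqref{eq:super} and (LLN), almost surely
$$\liminf_nn^{\frac pd-1}L_n\ge\liminf_n\frac1n\sum_Q\E\zeta_Q.$$
Let $Q_n(x)$ be the grid cube containing $x$. By Lebesgue's differentiation theorem, for almost every $x$ the total variation of $\mu-f(x)\,dy$ on $Q_n(x)$ is $o(1/n)$. So the processes in $Q_n(x)$, rescaled to $[0,s)^d$, converge in total variation to Poisson processes of constant intensity $f(x)$. For these, the mean of $B_{[0,s)^d}$ is $s^df(x)^{1-p/d}\psi(sf(x)^{1/d})$ when $f(x)>0$. Apply Fatou's lemma and then let $R\to\infty$. We get
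$$\liminf_nn^{\frac pd-1}L_n\ge\int f^{1-\frac pd}\,\psi(sf^{1/d}).$$
We conclude by Fatou's lemma again, as $s\to\infty$.
\end{proof}

\subsection{Stationary graphs}

Let $G$ be a stationary random graph with bounded degrees, whose vertices have finite intensity. Its \emph{displacement measure} is the finite measure
$$\pi(\,\cdot\,)=\E\,\card\big\{\text{edges }xy:\ x\text{ red},\ x\in[0,1)^d,\ y-x\in\cdot\,\big\}.$$
We call \emph{horizontal} the directions orthogonal to the last coordinate axis.

\begin{proposition}\label{pr:stat}
Assume $\beta<\infty$. There is a stationary proper graph $G$, whose red and blue vertices are independent Poisson processes of unit intensity, with $\int|u|^p\,d\pi(u)\le\beta$. If $d\ge3$ and $p\ge1$, one may also require that $\int u_d\,d\pi(u)=0$ and that $G$ be ergodic under horizontal translations.
\end{proposition}

\begin{proof}
The first part follows the compactness scheme used for transport in \cite{HS,HW}. Let $s\to\infty$ along a sequence with $\psi(s)\to\beta$. Take the two Poisson processes and an independent, uniformly shifted grid of mesh $s$. In each cube choose an optimal partial solution, by a measurable rule which commutes with translations. The union $G_s$ is stationary, and its cost per unit volume is at most $\psi(s)$. The vertices incident to an edge longer than $R$ have intensity $O(R^{-p})$. The vertices with an exit have intensity $O(s^{-1/2}+s^{-p/2})$, as one sees by separating those within distance $\sqrt s$ of the faces.

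View the edges as a point process on $\R^d\times\R^d$. The degrees are bounded, so the graphs $G_s$ are tight for the vague topology. By Skorokhod's representation we may assume that a subsequence converges almost surely to a stationary graph $G$ with Poisson vertices. Fatou's lemma gives $\int|u|^pd\pi\le\beta$. The vertices of $G$ are distinct. Hence, in any fixed ball, sending each vertex to its limit is eventually an isomorphism from $G_s$ to $G$.

Fix a ball $O$. With probability $1-O(R^{-p})$, the following holds for infinitely many $s$: no vertex of $G_s$ in $O$ has an exit or an edge longer than $R$, and every grid cube meeting $O$ has a point outside $O$. For large such $s$, the vertices in $O$ have the same neighbours in $G$ as in $G_s$. So they satisfy the degree constraint and, if $b\ge2$, no component of $G$ is contained in $O$. Thus $G$ is almost surely proper.

The pair of Poisson processes is ergodic, so it is the vertex marginal of almost every ergodic component of $G$. We may therefore replace $G$ by an ergodic component with cost at most $\beta$.

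Now let $d\ge3$ and $p\ge1$. The drift $v=\int u\,d\pi(u)$ is well defined, and uncountably many hyperplanes through the origin contain $v$. On the other hand, only countably many hyperplanes fail to act ergodically. This is an observation of Pugh and Shub \cite{PS}, and we recall the proof. Let $P_H$ be the orthogonal projection onto the centred square integrable functions of $G$ which are invariant under the hyperplane $H$. These projections commute. For $H\ne H'$ we have $H+H'=\R^d$, so $P_HP_{H'}=0$ by ergodicity. By separability, only countably many $P_H$ are nonzero. Choose an ergodic hyperplane containing $v$, and rotate $G$ to make it horizontal.
\end{proof}

\section{Uniform cube samples}\label{sec:cube}

\subsection{Concave costs}

For $p<1$, the edges leaving a large cube are few enough to be repaired crudely.

\begin{proposition}\label{pr:concave}
If $p<1$ and $2p<d$, then $\beta_L\le\beta$.
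\end{proposition}

\begin{proof}
We may assume $\beta<\infty$. Let $G$ be the graph of Proposition~\ref{pr:stat}. Let $S=\cX\cup\cY$ be the set of its vertices in $[0,s)^d$, and let $k=\card\,\partial S$. Apply Lemma~\ref{le:complete}, with $Z$ a single site of the cube. For $(\mathrm T_b)$, add a block at this site to balance the colours. Then merge the components at no cost by Lemma~\ref{le:merge}. We have added at most $K(1+k+|\card\,\cX-\card\,\cY|)$ points. Removing them by $(\mathcal R_p)$ gives
$$\E L(\cX,\cY)\le\beta s^d+Ks^p\big(1+\E k+s^{d/2}\big).$$
By stationarity,
$$s^{p-d}\,\E k\le K\int\min\big(s^p,|u|s^{p-1}\big)\,d\pi(u).$$
The integrand is at most $|u|^p$ and tends to zero as $s\to\infty$. We conclude by dominated convergence and \eqref{eq:known}.
\end{proof}

\subsection{Convex costs}

In this subsection $d\ge3$ and $p\ge1$. Let $\cX,\cY$ be configurations in a cell $C$ of side $\ell$. An \emph{$m$-replacement} is a valid graph $F$ with the following properties:
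\begin{itemize}
\item its red and blue vertex sets $\cX',\cY'$ have $m$ points each, and are obtained from $\cX,\cY$ by deleting some points and adding points at sites of $C$;
\item it is anchored on a connected set of sites of $C$ which contains the $2^d$ corner sites.
\end{itemize}
Its \emph{defect} is
$$D(F)=\card\{\text{deleted or added points}\}+N_C(\cX-\cX')^p+N_C(\cY-\cY')^p.$$
Given a penalty $\Lambda\ge1$, let $\Gamma_m$ be the minimum of $c(F)+\Lambda D(F)$ over $m$-replacements. Put $\theta_*=2b+20$.

\begin{lemma}\label{le:crude}
Let $\cX,\cY$ be independent Poisson processes on $C$, whose intensity $\lambda$ has a density with values in $[\theta_*,\theta_1]$. If $|m-\lambda(C)|\le3$, then $\|\Gamma_m\|_{L^k(\dP)}\le K_k\Lambda\ell^d$ for every $k\ge1$, where $K_k$ may depend on $\theta_1$.
\end{lemma}

\begin{proof}
Delete all the points. Let $(k_z)$ be the dyadic rounding of the weights $m\lambda(Q_z)/\lambda(C)$. Put at each site $z$ a block with $k_z$ points of each colour. This is an $m$-replacement with zero cost. We have $|\cX'(Q)-\lambda(Q)|\le4$ for all dyadic $Q\subset C$, so $N_C(\cX'-\lambda)^p\le K\ell^d$. The claim follows from Lemma~\ref{le:poisson}.
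\end{proof}

For processes of constant intensity $\theta$, define
$$\Phi_\ell(\theta)=\ell^{-d}\max_{|m-\theta\ell^d|\le3}\E\,\Gamma_m.$$
The next statement is the main step of the paper. Its point is that the bound does not depend on the penalty.

\begin{proposition}\label{pr:cell}
Assume $\beta<\infty$. There is $\theta_0\ge\theta_*$ such that, for all $\theta\ge\theta_0$ and $\Lambda\ge1$,
$$\limsup_{\ell\to\infty}\Phi_\ell(\theta)\le\beta\,\theta^{1-\frac pd}.$$
\end{proposition}

\begin{proof}
Rescale the graph $G$ of Proposition~\ref{pr:stat} so that its vertices have intensity $\theta$. Then
\begin{equation}\label{eq:pi}
\int|u|^pd\pi\le\beta\theta^{1-\frac pd},\qquad\int|u|\,d\pi\le K_0\,\theta^{1-\frac1d},\qquad\int u_d\,d\pi=0,
\end{equation}
where $K_0$ does not depend on $\theta$. The other constants may depend on $\theta$ and on the law of $G$. We write $\|\cdot\|_p$ for the norm of $L^p(\dP)$. The notation $o(1)$ refers to $\ell\to\infty$ with $M$ fixed, uniformly in $m$.

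\medskip\noindent\emph{Step 1: slabs.}
Let $M$ be a power of two and let $h=\ell/M\ge4$. Cut $C=[0,\ell)^d$ into $M$ horizontal slabs of thickness $h$. The \emph{shell} of a slab is the union of its unit cubes which touch its boundary. The remaining box is its \emph{core}.

Take independent copies $G_1,\dots,G_M$ of $G$. In each of them, independently, exchange the two colours with probability $1/2$. The vertices of $G_i$ in the $i$-th slab, for $i\le M$, together form two independent Poisson processes $\cX,\cY$ of intensity $\theta$ on $C$.

Let $S_i$ be the set of vertices of $G_i$ in the $i$-th core, and $Z_i$ the set of sites of the $i$-th shell. For $e\in\partial S_i$, take the first face of the core, in a fixed order, whose hyperplane separates the endpoints of $e$. Move from the unit cube of $x_e$ perpendicularly to this face until the shell is reached, and let $z_e$ be the site found there. Then $|x_e-z_e|\le|e|+\sqrt d$. Let $F_i$ be the graph given by Lemma~\ref{le:complete}. By \eqref{eq:completecost}, stationarity and dominated convergence,
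\begin{equation}\label{eq:slabcost}
\begin{split}
\ell^{-d}\,\E\sum_ic(F_i)&\le\int|u|^pd\pi+K\int(1+|u|^p)\min\Big(1,\frac{|u|}h\Big)d\pi+\frac Kh\\
&\le\beta\theta^{1-\frac pd}+o(1).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 2: crossing numbers.}
Suppose that $Q_z$ shares a face with the core. Consider the half-infinite column of unit section which starts at this face and runs through the core. Let $U_z$ be the number of edges of $G_i$ which have an endpoint in this column and cross the hyperplane of the face. For the other shell sites put $U_z=0$. Then $\alpha_z+\alpha'_z\le U_z$ and $\E U_z\le\int|u|\,d\pi$. The variables $U_z$ have at most $2d+1$ different laws.

We claim that $\E U_z^p<\infty$. List the edges $e_1,e_2,\dots$ counted by $U_z$ by increasing depth of their endpoint in the column. Let $J(r)$ be the number of vertices in the column at depth at most $r$. This is a Poisson counting process of rate $2\theta$, so $J^*=\sup_{r\geq0}(J(r)-3\theta r)$ has all moments. The endpoint of $e_k$ has depth at most $|e_k|$, hence $k\le bJ^*+3b\theta|e_k|$. Thus $k\le6b\theta|e_k|$ whenever $k\ge2bJ^*$, and
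$$U_z^p\le p\sum_{k\le U_z}k^{p-1}\le p\,(2bJ^*)^p+K\sum_k|e_k|^{p-1}.$$
The mean of the last sum is at most $\int|u|^pd\pi$. This proves the claim.

Let $V_z$ be the number of new red vertices at the shell site $z$, and put $\xi_z=V_z-\cX(Q_z)$. By \eqref{eq:completecount}, $V_z\le(b+1)(U_z+2)$. So the family of all $|\xi_z|^p$ is uniformly integrable, even when $\ell$ and $M$ vary. By \eqref{eq:pi}, we can choose $\theta_0\ge\theta_*$ so that $\E V_z\le\theta/2$ whenever $\theta\ge\theta_0$. Then
\begin{equation}\label{eq:room}
\theta/2\le-\E\xi_z\le\theta .
\end{equation}
Define $\xi_z'$ in the same way with blue points. Because of the random exchange of colours, $\E\xi'_z=\E\xi_z$. All the estimates below hold for both colours.

\medskip\noindent\emph{Step 3: cancellations.}
For a random signed measure $\sigma$ on $C$ and $t=2^{-j}\ell\ge1$, set
$$a_j(\sigma)=\Big(2^{-jd}\sum_Q\E\,\big|t^{1-d}\sigma(Q)\big|^p\Big)^{1/p},\qquad a(\sigma)=\sum_ja_j(\sigma),$$
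where $Q$ runs over the dyadic cubes of side $t$ in $C$. By Minkowski's inequality,
\begin{equation}\label{eq:Na}
\E N_C(\sigma)^p\le\ell^d\,a(\sigma)^p.
\end{equation}
A \emph{layer} is the set of sites of $C$ with one coordinate prescribed. A layer meets $2^{j(d-1)}$ cubes of side $t$, in $t^{d-1}$ sites each. So if $\sigma$ is carried by $k$ layers,
\begin{equation}\label{eq:layer}
a_j(\sigma)\le k\,2^{-j/p}\max_z\|\sigma(\{z\})\|_p .
\end{equation}

A shell site is \emph{lateral} if it lies in one of the $2(d-1)$ layers along the vertical faces of $C$. Otherwise it is \emph{horizontal}, and it lies in the top or bottom layer of a slab. Let $\lat$ and $\hor$ be the measures $\sum_z(\xi_z-\E\xi_z)\delta_z$, summed over the sites of each kind. We claim that
\begin{equation}\label{eq:cancel}
\varepsilon(M):=\sup_\ell a(\lat)\xrightarrow[M\to\infty]{}0,\qquad\text{and}\qquad a(\hor)=o(1).
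\end{equation}
By \eqref{eq:layer}, $a_j(\lat)\le K2^{-j/p}$ and $a_j(\hor)\le KM2^{-j/p}$. It is therefore enough to treat a fixed $j$, and a single cube $Q$ of side $t=2^{-j}\ell$.

For $\lat$ we use the independence of the slabs. If $M\ge2^j$, the cube $Q$ meets $2^{-j}M$ slabs, each in at most $2(d-1)ht^{d-2}$ lateral sites. So $t^{1-d}\lat(Q)$ is the average of $2^{-j}M$ independent centred variables, whose $p$-th powers belong to a fixed uniformly integrable family. By truncation, this average tends to zero in $L^p$ as $M\to\infty$, uniformly in $\ell$.

For $\hor$ we use ergodicity. Let $P$ be the set of horizontal sites of $Q$ in the top or bottom layer of one slab. Assume that $P$ is not empty, so that $\card\,P\sim t^{d-1}$. Consecutive sites in the list of $Z_i$ are at most three steps apart in $Z_i$. So a maximal interval of the list contained in $P$ can only end near the rim of $P$, or at an end of the list. Hence $P$ is a union of $O(\ell^{d-2})$ intervals, and \eqref{eq:completecount} gives
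$$\sum_{z\in P}V_z=\sum_{z\in P}\Big(b(\alpha_z+\alpha'_z+1)+\frac{\alpha'_z+1}b\Big)+O(\ell^{d-2}).$$
Fix $R$. If $h\ge R+4$ and $z\in P$ is at distance at least $R+2$ from the vertical faces of $C$, then every edge of length at most $R$ counted by $U_z$ is assigned to $z$. Therefore $\E(U_z-\alpha_z-\alpha'_z)\le\int_{|u|>R}|u|\,d\pi$ for these sites. It follows that, up to an error which is $o(\ell^{d-1})$ in $L^1$, we may replace $\alpha_z$ and $\alpha'_z$ by the red and blue parts of $U_z$.

Condition on whether the colours of $G_i$ were exchanged. By horizontal ergodicity, the averages over $P$ of the red and blue parts of $U_z$ converge in $L^1$ to $\int(u_d)_+\,d\pi$ and $\int(u_d)_-\,d\pi$, in some order. By \eqref{eq:pi} these two numbers are equal, so the order is irrelevant. Thus $\ell^{1-d}\sum_{z\in P}\xi_z$ converges in probability to a deterministic constant. By uniform integrability, $\ell^{1-d}\sum_{z\in P}(\xi_z-\E\xi_z)\to0$ in $L^p$. There are at most $2M$ such sets $P$, so \eqref{eq:cancel} follows.

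\medskip\noindent\emph{Step 4: adjusting the numbers of points.}
Let $|m-\theta\ell^d|\le3$. Put
$$\Delta=m-\cX(C)-\lat(C)-\hor(C),$$
and define $\Delta'$ likewise with blue points. Since $a_0(\sigma)=\ell^{1-d}\|\sigma(C)\|_p$ and $d\ge3$, \eqref{eq:cancel} gives
\begin{equation}\label{eq:Delta}
\ell^{1-d}\|\Delta\|_p\le\varepsilon(M)+o(1).
\end{equation}
Give each shell site the weight
$$w_z=-\E\xi_z+\ell^{1-d}\Delta\,\1_{\{z\text{ is in the bottom layer of }C\}},$$
and give weight zero to the other sites. The total weight is the integer $m-\cX(C)-\sum_z\xi_z$. Let $(k_z)$ be the dyadic rounding of these weights, and let $(k'_z)$ be its blue analogue.

Let $\mathcal E$ be the event that $|\Delta|,|\Delta'|\le\ell^{d-1}$. By \eqref{eq:Delta}, $\dP(\mathcal E^c)\le2\varepsilon(M)^p+o(1)$. On $\mathcal E$, \eqref{eq:room} shows that at shell sites $k_z$ and $k_z'$ lie in $[\theta/2-2,\theta+2]$, and differ by at most $4$. For $(\mathrm R_b)$, each $F_i$ is regular and so has as many red as blue vertices. In that case $\Delta=\Delta'$ and $k_z=k'_z$. So on $\mathcal E$ we can put a block with $k_z$ red and $k'_z$ blue points at every shell site.

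Let $F$ be the union of these blocks and of the graphs $F_i$. It has exactly $m$ points of each colour. It is anchored on $\bigcup_iZ_i$, which is connected and contains the corner sites. So $F$ is an $m$-replacement, in which the deleted points are those of the shells. On $\mathcal E$, the mean number of deleted or added points is $O(M\ell^{d-1})$.

On unit cubes, $\cX'-\cX$ has the same masses as
$$\sigma=\lat+\hor+\ell^{1-d}\Delta\sum_{z\text{ in the bottom layer}}\delta_z+\sum_z(k_z-w_z)\delta_z .$$
By \eqref{eq:layer} and \eqref{eq:Delta}, the third term contributes at most $K\varepsilon(M)+o(1)$ to $a(\sigma)$. For the last term, $a_j\le\min(t^{1-d},KM2^{-j/p})$, so it contributes $o(1)$. With \eqref{eq:cancel} we get $a(\sigma)\le K\varepsilon(M)+o(1)$.

On $\mathcal E$ we use \eqref{eq:slabcost} and \eqref{eq:Na}. On $\mathcal E^c$ we use Lemma~\ref{le:crude} and the Cauchy--Schwarz inequality. This yields
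$$\limsup_{\ell\to\infty}\Phi_\ell(\theta)\le\beta\theta^{1-\frac pd}+K\Lambda\big(\varepsilon(M)^p+\varepsilon(M)^{p/2}\big).$$
It remains to let $M\to\infty$.
\end{proof}

\section{Upper bounds, upper limits}\label{sec:upper}

\subsection{The upper limit for bounded densities}

\begin{proposition}\label{pr:upper}
Under hypothesis (ii) of Theorem~\ref{th:main}, $\beta$ is finite and, for every $\varepsilon>0$, w.o.p.
$$n^{\frac pd-1}L_n\le\beta\int f^{1-\frac pd}+\varepsilon .$$
\end{proposition}

\begin{proof}
By homogeneity we may assume $\Omega\subset[0,1)^d$. Choose a constant $\vartheta$ such that $\theta(x):=\vartheta f(x)\ge\theta_*$ on $\Omega$. Put $\rho=(n/\vartheta)^{1/d}$, and use the notation of Section~\ref{sec:move}. Let $\cX,\cY$ be independent Poisson processes on $\rho\Omega$ with intensity $\lambda(x)=\theta(x/\rho)$. The mass of $\lambda$ is $n$. Fix $\Lambda$, $\ell$ and $\eta$.

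A cell meeting $\rho\Omega$ is \emph{inner} if its closure lies in $\rho\Omega$, and is a \emph{border} cell otherwise. Since $\Omega$ is Lipschitz, a dyadic cube of side $t\ge\ell$ contains at most $K(t/\ell)^{d-1}$ border cells. Also, at most $K(T/t)^{d-1}$ dyadic cubes of side $t$ contain a border cell.

We first decide how many points each cell will receive. Give the cell $C$ the weight
$$(1-\varepsilon_n)\lambda(C)+(b+2)\1_{\{C\text{ is a border cell}\}},$$
where $\varepsilon_n\le K\ell^{1-d}/T$ is chosen so that the total is $n$. Let $(m_C)$ be the dyadic rounding of these weights. For large $n$, we have $|m_C-\lambda(C)|\le2$ on inner cells and $m_C\ge b+1$ on border cells. For a dyadic cube $Q$ of side $t>\ell$,
$$\Big|\sum_{C\subset Q}m_C-\lambda(Q)\Big|\le1+K\varepsilon_nt^d+K(t/\ell)^{d-1}\1_{\{Q\text{ contains a border cell}\}}.$$
Hence any measure $\nu$ with $\nu(C)=m_C$ for all cells satisfies
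\begin{equation}\label{eq:round}
\sum_{\ell<t\le T}t\,\|(\nu-\lambda)_t\|_{L^p}\le Kn^{\frac1p}\sum_{\ell<t\le T}\Big(t^{1-d}+\ell^{1-d}(t/T)^{\frac1p}\Big)\le K\ell^{1-d}n^{\frac1p}.
\end{equation}

In each inner cell, let $F_C$ be an optimal $m_C$-replacement, and let $\Gamma^C=c(F_C)+\Lambda D(F_C)$. Let $x\in\Omega$ be a Lebesgue point of $f$. For large $n$, the cell $C$ containing $\rho x$ is inner and $|m_C-\theta(x)\ell^d|\le3$. The processes in this cell converge in total variation, after translation, to processes of constant intensity $\theta(x)$. Second moments are bounded by Lemma~\ref{le:crude}, so $\limsup_n\ell^{-d}\E\Gamma^C\le\Phi_\ell(\theta(x))$. The reverse Fatou lemma and (LLN) now show that, w.o.p.,
\begin{equation}\label{eq:J}
\sum_{C\text{ inner}}\big(c(F_C)+\Lambda D(F_C)\big)\le J\rho^d,\qquad\text{where } J=\int_\Omega\Phi_\ell(\theta(x))\,dx+\frac1\Lambda .
\end{equation}

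In each border cell, delete all the points. Let $F_C$ be one block with $m_C$ points of each colour, placed in $C\cap\rho\Omega$. Its defect, defined by the same formula, is at most $K_\ell(1+\cX(C)+\cY(C))^p$. By (LLN), these defects add up to $O(T^{d-1})=o(n)$ w.o.p.

The union of all the $F_C$ is a valid graph on multisets $\cX',\cY'\subset\rho\Omega$ with exactly $n$ points each. If $b\ge2$, we need a tree on the set where it is anchored. In each inner cell take a spanning tree with unit edges; it has fewer than $D(F_C)$ edges. Since $\Omega$ is connected, these trees and the blocks of the border cells can be joined through pairs of touching cells. A junction between two inner cells has length at most $\sqrt d$, thanks to the corner sites. There are $O(T^{d-1})$ other junctions, each of length at most $K\ell$. By Lemma~\ref{le:merge} and \eqref{eq:J},
$$L(\cX',\cY')\le(J+KJ/\Lambda)\rho^d+o(n).$$

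By \eqref{eq:round}, \eqref{eq:J} and Lemma~\ref{le:poisson}, w.o.p.\ we have $N(\cX-\lambda)\le Kn^{1/p}$ and
$$|\cX-\cX'|^{\frac1p}+N(\cX-\cX')\le Kn^{\frac1p}\Big((J/\Lambda)^{\frac1p}+\ell^{1-\frac d2}\Big).$$
The same bounds hold for $\cY$. When $\cX$ and $\cY$ have $n$ points each, we can apply Lemma~\ref{le:move} and \eqref{eq:lip}. Scaling back to $\Omega$, we obtain that w.o.p.
\begin{equation}\label{eq:final}
\Big(\vartheta^{1-\frac pd}\,n^{\frac pd-1}L_n\Big)^{\frac1p}\le J^{\frac1p}+K\eta^{\frac1p}+K\eta^{\frac1p-1}\Big((J/\Lambda)^{\frac1p}+\ell^{1-\frac d2}\Big),
\end{equation}
where $K$ does not depend on $\Lambda,\ell,\eta$.

By Lemma~\ref{le:crude}, $J$ is finite. So \eqref{eq:final} and Proposition~\ref{pr:lower} show that $\beta<\infty$. We may now choose $\vartheta$ such that $\theta\ge\theta_0$ on $\Omega$. Proposition~\ref{pr:cell}, Lemma~\ref{le:crude} and the reverse Fatou lemma give
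$$\limsup_{\ell\to\infty}J\le\beta\,\vartheta^{1-\frac pd}\int f^{1-\frac pd}+\frac1\Lambda .$$
To conclude, take in \eqref{eq:final} first $\eta$ small, then $\Lambda$ large, and then $\ell$ large.
\end{proof}

\subsection{Unbounded supports}

\begin{proof}[Proof of the bounds in Theorem~\ref{th:abstract}]
Put $\gamma=1-p/d\in(1/2,1)$. Let $O_k=\{|x|\le2^k\}$ and $A_k=O_k\setminus O_{k-1}$. For a set $A$, let $L_n(A)$ be the value of $L$ on those of the $2n$ sample points which lie in $A$. Let $n_k$ be the number of these points in $A_k$. Let $\delta_k$ be the absolute difference between the numbers of red and blue points in $A_k$.

The two samples have the same size, so the difference between the colours in $O_{k-1}$ is at most $\sum_{i\ge k}\delta_i$. If $n_k=0$, then $L_n(O_k)=L_n(O_{k-1})$. Otherwise $(\mathcal S_p)$ gives
$$L_n(O_k)\le L_n(O_{k-1})+L_n(A_k)+K2^{kp}\Big(1+\sum_{i\ge k}\delta_i\Big).$$
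Summing over $k>r$, we get
\begin{equation}\label{eq:annuli}
L_n\le L_n(O_r)+\sum_{k>r}R_k(n),\qquad R_k(n)=L_n(A_k)+K2^{kp}\big(\1_{\{n_k>0\}}+\delta_k\big).
\end{equation}

Assume $\mu(A_k)>0$. Let $L^{k,j}$ be the value of $L$ on the first $j$ red points and the first $j$ blue points which fall in $A_k$. These points are independent with law $\mu(\cdot\,|A_k)$. By \eqref{eq:known} and $(\mathcal R_p)$, we have $\E L^{k,j}\le K2^{kp}j^\gamma$. By $(\mathcal R_p)$ and Azuma's inequality, for $u>0$,
$$\dP\big(L^{k,j}>(K+u)2^{kp}j^\gamma\big)\le\exp\big(-u^2j^{2\gamma-1}/K\big).$$
So the moments of $\sup_j2^{-kp}j^{-\gamma}L^{k,j}$ are bounded uniformly in $k$.

Similarly, $\sup_jj^{-\gamma}|s_j|$ has all moments when $(s_j)$ is a simple random walk. As $n$ grows, the difference between the colours in $A_k$ follows such a walk, which has made at most $n_k$ steps at time $n$. By $(\mathcal R_p)$, we have $L_n(A_k)\le L^{k,j}+K2^{kp}\delta_k$, where $j$ is the number of points of the rarer colour in $A_k$. Altogether,
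$$R_k(n)\le2^{kp}H_k\,n_k^\gamma\qquad\text{for all }n,$$
where $H_k$ does not depend on $n$ and has moments bounded uniformly in $k$.

The maximal inequality for averages gives $\dP(\sup_nn_k/n>u)\le2\mu(A_k)/u$. Hence, for a fixed $q\in(1,1/\gamma)$, the $L^q$ norm of $\sup_n(n_k/n)^\gamma$ is at most $K\mu(A_k)^\gamma$. By H\"older's inequality,
$$\E\sup_nn^{-\gamma}R_k(n)\le K2^{kp}\mu(A_k)^\gamma .$$
This is summable in $k$ by \eqref{eq:tail}. So $\sum_{k>r}\sup_nn^{-\gamma}R_k(n)$ is integrable, and tends to zero almost surely as $r\to\infty$.

The same argument applied to $O_r$ shows that $\sup_nn^{-\gamma}L_n(O_r)$ is integrable. The difference between the colours in $O_r$ is almost surely $o(n^\gamma)$. So $(\mathcal R_p)$ and Theorem~\ref{th:BB}, applied to $\mu(\cdot\,|O_r)$, give $\limsup_nn^{-\gamma}L_n(O_r)\le\beta_L\int_{O_r}f^\gamma$ almost surely. We conclude by letting $r\to\infty$ in \eqref{eq:annuli}.
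\end{proof}

\subsection{Identification of the limits}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In case (ii), almost sure convergence follows from Propositions~\ref{pr:lower} and~\ref{pr:upper}. The bound of Proposition~\ref{pr:upper} holds w.o.p., and $L_n\le Kn$ always. So the sequence $n^{p/d-1}L_n$ is uniformly integrable, and it also converges in $L^1$.

Now let $2p<d$. Proposition~\ref{pr:lower}, applied to the uniform law on the cube, gives $\beta\le\beta_L$. If $p\ge1$, then $d\ge3$, and Proposition~\ref{pr:upper} for the same law gives $\beta_L\le\beta$. If $p<1$, this inequality is Proposition~\ref{pr:concave}. Thus $\beta=\beta_L$. Case (i) now follows from Proposition~\ref{pr:lower}, the bounds of Theorem~\ref{th:abstract}, and dominated convergence.

It remains to identify $\beta'_L$. In \cite[Section 6]{BB}, it is the limit of the mean cost per unit volume of a boundary functional on large cubes $Q$. That functional is a minimum over admissible graphs on the points of $Q$ and on arbitrary extra points outside $Q$. Edges outside $Q$ are free, and an edge leaving $Q$ from $x$ costs $\min(1,2^{p-1})\,\mathrm{dist}(x,Q^c)^p$. Every such graph induces a partial solution, and $\min(1,2^{p-1})\ge1/2$. Hence $\beta\le\beta'_L\le\beta_L=\beta$.
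\end{proof}

\section{Variants and final comments}\label{sec:final}

We first complete the proof of Theorem~\ref{th:abstract}. On $n$ red and $n$ blue points, declare admissible the matchings with at least $n/2$ edges. This family is nonempty, has bounded degrees, and is stable under isomorphisms and disjoint unions. After removing one vertex of each colour, admissibility is restored by adding at most two edges. These are the assumptions (A1)--(A5) of \cite[Section 5.3]{BB}, so the associated functional satisfies $(\mathcal H_p)$, $(\mathcal R_p)$ and $(\mathcal S_p)$.

Its constant $\beta_L$ is positive. Indeed, for uniform samples and small $a>0$, with probability at least $1/2$, three quarters of the red points are at distance at least $an^{-1/d}$ from every blue point. Now take, for $\delta<1$,
$$f=\tfrac34\,\delta^{-d}\,\1_{[0,\delta]^d}+\tfrac14\,\1_{[1,2]^d}.$$
Almost surely, for large $n$, the small cube contains more than $n/2$ points of each colour. Matching points in this cube only, we get $\limsup_nn^{p/d-1}L_n\le K\delta^p$. On the other hand, $\beta_L\int f^{1-p/d}\ge4^{p/d-1}\beta_L$. The inequality of Theorem~\ref{th:abstract} is therefore strict for small $\delta$. What matters in Theorem~\ref{th:main} is thus a property beyond subadditivity: a constraint cannot be met in one region on behalf of another.

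Next, \eqref{eq:tail} is the weakest sufficient condition which involves only the masses of the dyadic annuli $A_k$. It is equivalent to $\sum_{k\ge1}2^{kp}\mu(A_k)^{1-p/d}<\infty$. Suppose that this series diverges, and spread the mass $\mu(A_k)$ uniformly over each $A_k$. For the resulting law $\int f^{1-p/d}=\infty$, and Proposition~\ref{pr:lower} shows that $n^{p/d-1}L_n\to\infty$ almost surely.

For $p\ge d/2$, some connectedness assumption as in (ii) is needed. Take the uniform law on two cubes at positive distance, and the problem $(\mathrm R_b)$. The number of edges between the cubes is at least the difference between the colours in one of them. By the law of the iterated logarithm, $\limsup_nn^{-1/2}L_n=\infty$ almost surely.

Theorem~\ref{th:main} also gives the limit for $(\mathrm T_2)$, the shortest alternating Hamiltonian path, with the same constant as for the tour. The path costs no more than the tour. Conversely, it induces a partial solution of $(\mathrm R_2)$ in every cube which contains neither of its ends. Discarding two cubes does not affect the proof of Proposition~\ref{pr:lower}.

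Finally, our argument relies on the ergodic theorem and gives no rate of convergence. We have not treated the transport of one sample to its law, nor the range $d\le2$, $p\ge d/2$, where the matching cost has a different order of growth \cite{AKT}.

\end{document}
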